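\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,dsfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathds 1}
\newcommand{\ii}{\infty}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\curv}{\mathscr C}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eF}{\epsilon_F}
\newcommand{\per}{{\rm per}}
\newcommand{\scL}{{{\rm sc},L}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[The supercell limit for local defects]{A short proof of the supercell limit for local defects in crystals:\\ the reduced Hartree-Fock case}
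\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canc\`es, Deleurence and Lewin introduced a reduced Hartree-Fock model for an insulating crystal with a local defect, and proved that it is the thermodynamic limit of the supercell model. We give a short proof of their theorem, under the same assumptions.

We first expand the supercell energy around the Fermi sea of the \emph{linear} periodic Hamiltonian. The defect-free supercell problem then requires no separate study. Next, we carry states from the whole space to the supercell by a conjugation which preserves the Pauli principle, and pass to the limit by strong resolvent convergence. The existence of a ground state for the defect is a by-product.
\end{abstract}

The electronic structure of a crystal with a local defect is usually computed in a large box with periodic boundary conditions, called a supercell. In \cite{CDL}, Canc\`es, Deleurence and Lewin identified the limit of this procedure for insulators in the reduced Hartree-Fock (rHF) model. The limiting state has the form $\gamma^0_\per+Q$, where $\gamma^0_\per$ describes the perfect crystal and $Q$ minimizes a renormalized energy. This result, \cite[Thm 5]{CDL}, is the subject of the present article. We prove it in full, together with the existence theorem \cite[Thm 2]{CDL} to which its statement refers. The problem with a prescribed charge \cite[Thm 3]{CDL} plays no role in it and is not discussed.

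The original proof follows work of Hainzl, Lewin and Solovej on the Dirac sea \cite{HLSo}. It starts with the thermodynamic limit of the nonlinear defect-free problem. Trial states are then built from a structure theorem for pairs of projectors \cite{HLS3}, a regularization based on commutator estimates, and several orthonormalizations. Later, Gontier and Lahbabi obtained rates of convergence for perfect crystals \cite{GL1} and for small defects \cite{GL2}; see \cite{GLO} for a review. We know of no other proof for defects of arbitrary size.

We keep the general scheme of \cite{CDL,HLSo}, namely a lower bound by weak compactness and an upper bound by trial states. The proof becomes short for three reasons.
\begin{enumerate}
\item The reference state in the box is a spectral projector of the \emph{fixed} Hamiltonian of the infinite crystal. It fails to be self-consistent only by an exponentially small density, which we absorb into the defect.
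\item The Pauli constraint is preserved under $Q\mapsto AQA^*$ when $A$ is a contraction which respects the splitting into occupied and empty states. This gives both the finite rank approximation and the trial states, with no information on the structure of $Q$.
\item All operators are placed in $L^2(\R^3)$, where the supercell Hamiltonians converge in the strong resolvent sense for a trivial reason. This supplies the operator limits needed in both bounds.
\end{enumerate}
The first point builds on \cite{GL1}, where the same projector serves as a trial state for the perfect crystal and the exponential estimate on its density is proved. We rederive that estimate by the Combes-Thomas method \cite{CT}. Block-diagonal contractions appear as localization operators in \cite{HLS3} and \cite[Sec.~5.8]{CDL}. The relative trace comes from \cite{HLS1} and the definition of the density from \cite{CDL}; see also \cite{FLLS} for a related linear problem. No result of these papers is used without proof.

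Sections 1 and 2 present the models for the perfect and for the perturbed crystal. The thermodynamic limit is stated in Section 3. The proofs are collected in Section 4 and in a brief appendix.

\section{The model for the perfect crystal}

Let $\Lambda_L=[-L/2,L/2)^3$ for integers $L\ge1$, $\Gamma=\Lambda_1$ and $\Gamma^*=[-\pi,\pi)^3$. The nuclear density is $\mu_\per=Z\sum_{R\in\Z^3}m(\cdot-R)$, where $Z\in\N\setminus\{0\}$ and $m\in C^\ii_c(\Gamma)$ is nonnegative with integral one. The periodic Coulomb kernel is
\begin{equation}\label{GL}
G_L(x)=\frac1L\,G_1\Big(\frac xL\Big)=\frac cL+\frac1{L^3}\sum_{k\in\frac{2\pi}L\Z^3\setminus\{0\}}\frac{4\pi}{|k|^2}e^{ik\cdot x},
\end{equation}
with $c>0$ fixed by the condition $\min G_1=0$. For real functions we set
$$D_L(f,g)=\iint_{\Lambda_L^2}G_L(x-y)f(x)g(y)\,dx\,dy,\qquad D(f,g)=4\pi\int_{\R^3}\frac{\overline{\widehat f(k)}\,\widehat g(k)}{|k|^2}\,dk,$$
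and we abbreviate $D_L[f]=D_L(f,f)$ and $D[f]=D(f,f)$.

Let $\cP^Z_\per$ be the set of operators $0\le\gamma\le1$ on $L^2(\R^3)$ which commute with $\Z^3$-translations, and have $Z$ electrons and a finite kinetic energy per unit cell. In terms of the Bloch fibers $\gamma_\xi$ and the density $\rho_\gamma$, the periodic rHF energy is
\begin{equation}\label{Eper}
\boxed{\cE^0_\per(\gamma)=\frac1{(2\pi)^3}\int_{\Gamma^*}\tr\Big(-\frac\Delta2\gamma_\xi\Big)d\xi+\frac12D_1[\rho_\gamma-\mu_\per].}
\end{equation}
Catto, Le Bris and Lions \cite[Thm 2.1]{CLL} showed that $\cE^0_\per$ has a minimizer $\gamma^0_\per$ in $\cP^Z_\per$, and that the density $\rho_{\gamma^0_\per}\in L^3_{\rm loc}(\R^3)$ does not depend on the minimizer. The mean-field Hamiltonian is
$$H^0_\per=-\frac\Delta2+V_\per,\qquad V_\per(x)=\int_\Gamma G_1(x-y)\big(\rho_{\gamma^0_\per}-\mu_\per\big)(y)\,dy.$$
The potential $V_\per$ is bounded, because $G_1\in L^{3/2}(\Gamma)$. As in \cite{CDL}, the crystal is assumed to be an insulator.

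\medskip
\noindent\textbf{(A1)} \emph{The top $\Sigma_Z^+$ of the $Z$-th Bloch band of $H^0_\per$ lies strictly below the bottom $\Sigma^-_{Z+1}$ of the next one.}
\medskip

We fix $\eF\in(\Sigma_Z^+,\Sigma_{Z+1}^-)$ once and for all, and write
$$H=H^0_\per-\eF,\qquad P^-=\1_{(-\ii,0)}(H),\qquad P^+=1-P^-,\qquad \eta=\dist(0,\sigma(H))>0.$$

\begin{lemma}[The periodic Fermi sea]\label{lem:per}
Under \textnormal{\textbf{(A1)}}, one has $\gamma^0_\per=P^-$.
\end{lemma}

The proof is in Appendix \ref{app}.

\section{The model for a crystal with a defect}

The defect is an additional nuclear density $\nu\in L^1(\R^3)\cap L^2(\R^3)$, which is real-valued and may be large.

\subsection{The energy of a defect}
We denote the Schatten classes by $\gS_p$. For a bounded self-adjoint operator $Q$, let $Q^{\pm\pm}=P^\pm QP^\pm$. The state $\gamma=P^-+Q$ obeys the Pauli principle when $-P^-\le Q\le P^+$. In that case $\pm Q^{\pm\pm}\ge0$, and expanding $\gamma^2\le\gamma$ gives the inequality of \cite{BBHS},
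\begin{equation}\label{pauli}
Q^2\le Q^{++}-Q^{--}.
\end{equation}
The relative kinetic energy and the set of admissible states are
\begin{gather*}
T(Q)=\tr\big(|H|^{1/2}(Q^{++}-Q^{--})|H|^{1/2}\big),\\
\cK=\big\{Q=Q^*\ :\ -P^-\le Q\le P^+,\ T(Q)<\ii\big\}.
\end{gather*}
Since $|H|$ is comparable to $1-\Delta$ (Lemma \ref{lem:lin} below), \eqref{pauli} shows that $\cK$ is the convex set of \cite{CDL}. Its elements need not be trace-class, so one uses the relative trace $\tr_0(A)=\tr(P^+AP^+)+\tr(P^-AP^-)$.

\begin{proposition}[The density of a state]\label{prop:rho}
For each $Q\in\cK$ there is a unique $\rho_Q\in L^2(\R^3)$ such that $\int\rho_QV=\tr_0(QV)$ for all $V\in L^2(\R^3)\cap L^\ii(\R^3)$. Moreover $D[\rho_Q]<\ii$.
\end{proposition}

This is proved in Section \ref{sec:rho}. The energy of $Q\in\cK$ is
\begin{equation}\label{Enu}
\boxed{\cE^\nu(Q)=T(Q)+\eF\tr_0(Q)-D(\rho_Q,\nu)+\frac12D[\rho_Q].}
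\end{equation}

\subsection{Ground states at fixed chemical potential}
We consider the problem
\begin{equation}\label{min}
\boxed{E^\nu_{\eF}=\inf\big\{\cE^\nu(Q)-\eF\tr_0(Q),\ Q\in\cK\big\}.}
\end{equation}

\begin{theorem}[Ground states of the defect, {\cite[Thm 2]{CDL}}]\label{thm:exist}
Assume \textnormal{\textbf{(A1)}}. Problem \eqref{min} has minimizers, and they all have the same density $\bar\rho$. Each minimizer $\bar Q$ satisfies
\begin{equation}\label{scf}
\gamma^0_\per+\bar Q=\1_{(-\ii,\eF)}(H_{\bar Q})+\delta,\qquad H_{\bar Q}=H^0_\per+(\bar\rho-\nu)*|\cdot|^{-1},
\end{equation}
where $0\le\delta\le1$ has finite rank and range in $\ker(H_{\bar Q}-\eF)$.
\end{theorem}

The first assertion is obtained along with the thermodynamic limit in Section \ref{sec:limit}. Equation \eqref{scf} is not needed for that limit, and is derived in Section \ref{sec:scf}.

\section{Convergence of the supercell model}

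Let $\cP_\scL$ be the set of operators $0\le\gamma\le1$ on $L^2_\per(\Lambda_L)$ with $\tr((1-\Delta)\gamma)<\ii$, and let $\nu_L$ be the $L\Z^3$-periodic function equal to $\nu$ on $\Lambda_L$. The supercell energy is
\begin{equation}\label{Esc}
\boxed{\cE^\nu_\scL(\gamma)=\tr\Big(-\frac\Delta2\gamma\Big)+\frac12D_L[\rho_\gamma-\mu_\per-\nu_L].}
\end{equation}
The ground state energy at chemical potential $\eF$ and that of the neutral defect-free box are, respectively,
\begin{align*}
I^\nu_{\scL,\eF}&=\inf\big\{\cE^\nu_\scL(\gamma)-\eF\tr(\gamma),\ \gamma\in\cP_\scL\big\},\\
I^0_\scL&=\inf\big\{\cE^0_\scL(\gamma),\ \gamma\in\cP_\scL,\ \tr(\gamma)=ZL^3\big\}.
\end{align*}

\begin{theorem}[Supercell limit with a defect, {\cite[Thm 5]{CDL}}]\label{thm:main}
Let $Z\in\N\setminus\{0\}$ and $\nu\in L^1(\R^3)\cap L^2(\R^3)$. Assume \textnormal{\textbf{(A1)}} and let $\eF\in(\Sigma^+_Z,\Sigma^-_{Z+1})$. Then
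\begin{equation}\label{limit}
\lim_{L\to\ii}\big(I^\nu_{\scL,\eF}-I^0_{\scL,\eF}\big)=E^\nu_{\eF}-\int_{\R^3}\nu V_\per+\frac12D[\nu].
\end{equation}
Let $\gamma^\nu_\scL$ be a minimizer for $I^\nu_{\scL,\eF}$, and let $\gamma^0_\scL$ be a minimizer for either $I^0_\scL$ or $I^0_{\scL,\eF}$. Then, along a subsequence,
$$(\gamma^\nu_\scL-\gamma^0_\scL)(x,y)\to\bar Q(x,y)$$
weakly in $H^1_{\rm loc}(\R^3\times\R^3)$ and strongly in $L^2_{\rm loc}(\R^3\times\R^3)$, where $\bar Q$ is a minimizer for \eqref{min}. The whole sequence $\rho_{\gamma^\nu_\scL}-\rho_{\gamma^0_\scL}$ converges to $\bar\rho$ weakly in $L^2_{\rm loc}(\R^3)$.
\end{theorem}

\begin{remark}\rm
In \cite{CDL} it is first shown that the two defect-free problems have the same unique minimizer for large $L$. We do not need this fact, since the theorem holds for any choice of $\gamma^0_\scL$.
\end{remark}

\section{Proofs}

We identify $L^2_\per(\Lambda_L)$ with the subspace $L^2(\Lambda_L)$ of $L^2(\R^3)$. From now on, densities and bounded operators on $\Lambda_L$ are \emph{extended by zero}; for instance $\nu_L=\1_{\Lambda_L}\nu$. This has no effect on local convergence.

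Let $H_L=-\Delta/2+V_\per-\eF$ on $\Lambda_L$, with periodic boundary conditions. Let $P_L^-$ and $P_L^+$ be its negative and positive spectral projectors. We define $T_L$ and $\cK_L$ like $T$ and $\cK$, with $H_L$ and $P_L^\pm$ in place of $H$ and $P^\pm$. The blocks $Q^{\pm\pm}$ of an operator on $\Lambda_L$ always refer to $P^\pm_L$, and \eqref{pauli} remains valid. The value $L=\ii$ stands for the whole space. Constants $C$ do not depend on $L$.

We often use the following fact, which is clear for finite rank $B$ and extends by density: for $p=1,2$,
\begin{equation}\label{ideal}
X_n\to X,\ Y_n\to Y\text{ strongly},\ B\in\gS_p\quad\Longrightarrow\quad X_nBY_n^*\to XBY^*\text{ in }\gS_p.
\end{equation}

\subsection{Preliminary estimates}

\subsubsection{The linear Hamiltonian}

\begin{lemma}\label{lem:lin}
\textnormal{(i)} For $L<\ii$, $\sigma(H_L)\subset\sigma(H)$ and $\tr(P_L^-)=ZL^3$. For $L\le\ii$,
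\begin{equation}\label{equiv}
C^{-1}(1-\Delta)\le|H_L|\le C(1-\Delta).
\end{equation}

\textnormal{(ii)} For every bounded continuous function $g$, $g(H_L)\to g(H)$ strongly as $L\to\ii$. In particular $P_L^\pm\to P^\pm$ and $H_LP_L^-\to HP^-$ strongly.

\textnormal{(iii)} There is $\alpha>0$ such that $|P^-(x,y)|\le Ce^{-\alpha|x-y|}$, and such that
\begin{equation}\label{rL}
r_L:=\rho_{P_L^-}-\1_{\Lambda_L}\rho_{P^-}\qquad\text{satisfies}\qquad\|r_L\|_{L^\ii}\le Ce^{-\alpha L}.
\end{equation}
In particular $r_L\to0$ in $L^p(\R^3)$ for all $1\le p\le\ii$.
\end{lemma}

\begin{proof}
(i) The operator $H_L$ is the direct sum of the $L^3$ Bloch fibers $H_\xi$ with $\xi\in\frac{2\pi}L\Z^3\cap\Gamma^*$, each of which has $Z$ negative eigenvalues. With $b=\|V_\per-\eF\|_{L^\ii}$ we have $H_L\ge-b$, hence $H_L\le|H_L|\le H_L+2b$. Together with $|H_L|\ge\eta$, this gives \eqref{equiv}.

(ii) Extend $H_L$ by zero to a self-adjoint operator on $L^2(\R^3)$. For $\varphi\in C_c^\ii(\R^3)$ and $L$ large, $H_L\varphi=H\varphi$, so that $(H_L\pm i)^{-1}(H\pm i)\varphi=\varphi$. The functions $(H\pm i)\varphi$ are dense, hence $(H_L\pm i)^{-1}\to(H\pm i)^{-1}$ strongly. This implies the strong convergence of all bounded continuous functions of $H_L$ \cite[Thm VIII.20]{RS}. The extension changes $g(H_L)$ by $g(0)\1_{\R^3\setminus\Lambda_L}$, which tends to zero strongly. The particular cases follow because all the spectra lie in $[-b,-\eta]\cup[\eta,\ii)$.

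(iii) Let $\curv$ be a circle in the resolvent set of $H$ which encloses exactly the negative spectrum. For $a\in\C^3$ put $H^a=H+a\cdot\nabla-a\cdot a/2$. By a Neumann series, $(z-H^a)^{-1}:L^2\to H^2$ is analytic in $a$ and uniformly bounded for $z\in\curv$ and $|a|\le\alpha$, if $\alpha$ is small. The identity
\begin{equation}\label{CT}
(z-H^a)^{-1}=e^{a\cdot x}(z-H)^{-1}e^{-a\cdot x}
\end{equation}
holds for imaginary $a$. By analytic continuation, it holds between compactly supported functions for all $|a|\le\alpha$.

For real $a$, the Riesz projector $P^a=\frac1{2i\pi}\oint_\curv(z-H^a)^{-1}dz$ is thus uniformly bounded from $L^2$ to $H^2\subset L^\ii$. Therefore $P^a=(P^a)^2=P^a(P^{-a})^*$ is uniformly bounded from $L^1$ to $L^\ii$. This means that its kernel $e^{a\cdot(x-y)}P^-(x,y)$ is uniformly bounded. The kernel is also continuous, since functions in $H^2$ are H\"older continuous. Optimizing over $a$ gives the first estimate.

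Next, let $\varphi$ be smooth and supported inside $\Lambda_L$. By \eqref{CT}, $u=(z-H)^{-1}\varphi$ decays exponentially in the $H^2$ sense. Its periodization $\sum_{n\in\Z^3}u(\cdot+Ln)$ is therefore equal to $(z-H_L)^{-1}\varphi$ on $\Lambda_L$. Integrating over $\curv$, we find
$$P_L^-(x,y)=\sum_{n\in\Z^3}P^-(x+Ln,y),\qquad x,y\in\Lambda_L.$$
Hence $r_L(x)=\sum_{n\ne0}P^-(x+Ln,x)$ on $\Lambda_L$, and \eqref{rL} follows.
\end{proof}

\subsubsection{The Coulomb energy}
Completing the square in Fourier space gives, for real $f\in L^2(\R^3)$,
\begin{equation}\label{dual}
D[f]=\sup_{V\in C_c^\ii(\R^3,\R)}\Big\{2\int fV-\frac1{4\pi}\int|\nabla V|^2\Big\}\in[0,\ii].
\end{equation}

\begin{lemma}\label{lem:coul}
Let $f_L\in L^2(\Lambda_L)$ and $f\in L^2(\R^3)$ be real-valued.

\textnormal{(i)} If $f_L\wto f$ weakly in $L^2(\R^3)$, then $\liminf D_L[f_L]\ge D[f]$.

\textnormal{(ii)} If $f_L\to f$ in $L^{6/5}(\R^3)$, then $D_L[f_L]\to D[f]$.
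\end{lemma}

\begin{proof}
(i) Let $V\in C_c^\ii(\R^3,\R)$ and take $L$ large. Completing the square in each Fourier mode of \eqref{GL}, we obtain
$$D_L[f_L]\ge2\int f_LV-\frac1{4\pi}\int|\nabla V|^2-\frac1{cL^5}\Big(\int V\Big)^2,$$
where the last term comes from $k=0$. Let $L\to\ii$ and use \eqref{dual}.

(ii) The function $G_1(x)-|x|^{-1}$ is bounded on $\Gamma$, so by scaling
$$G_L(x)=\dist(x,L\Z^3)^{-1}+O(L^{-1})$$
uniformly in $x$. This proves the claim when $f_L=f\in C_c^\ii(\R^3)$. It also gives $0\le G_L(x-y)\le C\sum_{n\in\{-1,0,1\}^3}|x-y-Ln|^{-1}$ for $x,y\in\Lambda_L$. By the Hardy-Littlewood-Sobolev inequality, the norms $D_L[\cdot]^{1/2}$ and $D[\cdot]^{1/2}$ are then bounded by $C\|\cdot\|_{L^{6/5}}$. The general case follows by density.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rho}: the density}\label{sec:rho}
We treat all $L\le\ii$ at once. For a self-adjoint operator $Q$ on $L^2(\Lambda_L)$, let
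$$N_L(Q)=\|Q\|_{\gS_2}+\sum_\pm\big\||H_L|^{1/2}Q^{\pm\pm}|H_L|^{1/2}\big\|_{\gS_1}.$$
It follows from \eqref{pauli} and \eqref{equiv} that
\begin{equation}\label{apriori}
\big\|(1-\Delta)^{1/2}Q\big\|_{\gS_2}^2\le CT_L(Q),\qquad N_L(Q)\le CT_L(Q)^{1/2}+T_L(Q)
\end{equation}
for $Q\in\cK_L$. Suppose now only that $N_L(Q)<\ii$, and let $V\in L^2\cap L^\ii$ be real. Decomposing $Q$ into blocks gives
\begin{equation}\label{blocks}
\tr_0(QV)=\sum_\pm\tr(Q^{\pm\pm}V)+2\re\tr\big(QP_L^-VP_L^+\big),
\end{equation}
where $\tr_0$ is taken with respect to $P_L^\pm$.

The Sobolev embeddings $H^1(\Lambda_L)\subset L^p(\Lambda_L)$, $2\le p\le6$, are uniform in $L$, as one sees by summing over unit cubes. With \eqref{equiv} and H\"older's inequality, they yield
$$\big\||H_L|^{-1/2}V|H_L|^{-1/2}\big\|\le C\min\big(\|V\|_{L^2},\|V\|_{L^6}\big).$$
Also $\|P_L^-V\|^2_{\gS_2}=\int\rho_{P_L^-}V^2\le C\|V\|_{L^2}^2$ by Lemma \ref{lem:lin}(iii). So all the operators in \eqref{blocks} are trace-class, and $|\tr_0(QV)|\le CN_L(Q)\|V\|_{L^2}$. This defines $\rho_Q$, linearly in $Q$, with
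\begin{equation}\label{rhoL2}
\|\rho_Q\|_{L^2}\le CN_L(Q).
\end{equation}
When $Q$ is trace-class, \eqref{blocks} equals $\tr(QV)$ and $\rho_Q$ is the usual density.

For $L=\ii$ and $V\in C_c^\ii(\R^3,\R)$, we have $\|V\|_{L^6}\le C\|\nabla V\|_{L^2}$ and
$$\|P^-VP^+\|_{\gS_2}^2\le\iint|P^-(x,y)|^2|V(x)-V(y)|^2dx\,dy\le C\|\nabla V\|_{L^2}^2\int e^{-2\alpha|h|}|h|^2dh.$$
The first inequality holds because $P^-VP^+=[P^-,V]P^+$. Thus $|\int\rho_QV|\le CN_\ii(Q)\|\nabla V\|_{L^2}$, and \eqref{dual} gives
\begin{equation}\label{rhoC}
D[\rho_Q]\le CN_\ii(Q)^2.
\end{equation}
This proves the proposition.\qed

\subsection{Proof of Theorem \ref{thm:main}: the thermodynamic limit}\label{sec:limit}
Define, on $\cK_L$ and $\cK$ respectively, the nonnegative functionals
$$F_L^\nu(Q)=T_L(Q)+\frac12D_L[\rho_Q-\nu_L+r_L],\qquad F^\nu(Q)=T(Q)+\frac12D[\rho_Q-\nu],$$
and call $J_L^\nu$ and $J^\nu$ their infima. The minimizers of $F^\nu$ are those of \eqref{min}, and $J^\nu=E^\nu_{\eF}+D[\nu]/2$.

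\subsubsection*{\bf Step 1: \textit{An exact expansion}}
Since $P_L^-$ has finite rank and finite kinetic energy, $\cP_\scL=P_L^-+\cK_L$. Computing in an eigenbasis of $H_L$, we see that $\tr(H_LQ)=T_L(Q)$ for $Q\in\cK_L$.

Let $\varrho=\rho_{\gamma^0_\per}-\mu_\per$. This function is $\Z^3$-periodic with mean zero, so \eqref{GL} gives $D_L(\varrho,f)=\int_{\Lambda_L}V_\per f$. For $\gamma=P_L^-+Q$, Lemma \ref{lem:per} shows that
$$\rho_\gamma-\mu_\per-\nu_L=\varrho+(\rho_Q-\nu_L+r_L)\quad\text{on }\Lambda_L.$$
Expanding the Coulomb term in \eqref{Esc}, we arrive at
\begin{equation}\label{exact}
\boxed{\cE^\nu_\scL(\gamma)-\eF\tr(\gamma)=c_L-\int_{\Lambda_L}\nu V_\per+F_L^\nu(Q),}
\end{equation}
where $c_L=\tr\big((-\Delta/2-\eF)P_L^-\big)+D_L[\varrho]/2+\int V_\per r_L$ depends neither on $Q$ nor on $\nu$.

This settles the defect-free problem. The operator $P_L^-$ has trace $ZL^3$, so it is admissible for both $I^0_\scL$ and $I^0_{\scL,\eF}$. In either case $Q_L^0=\gamma^0_\scL-P_L^-$ satisfies $F_L^0(Q_L^0)\le F_L^0(0)$. Since $F_L^0(0)=D_L[r_L]/2\to0$ by Lemmas \ref{lem:lin}(iii) and \ref{lem:coul}(ii), we get
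\begin{equation}\label{free}
J_L^0\to0,\qquad T_L(Q_L^0)\to0.
\end{equation}
By \eqref{exact}, the limit \eqref{limit} is now equivalent to $J_L^\nu\to J^\nu$.

\subsubsection*{\bf Step 2: \textit{Upper bound}}
We show that $\limsup J_L^\nu\le F^\nu(Q)$ for every $Q\in\cK$.

By \eqref{rhoC}, $F^\nu$ is continuous for the norm $N_\ii$. If $\Pi$ is an orthogonal projector commuting with $P^-$, then $-P^-\le\Pi Q\Pi\le P^+$. Take first $\Pi=\1_{(-\ii,M]}(H)$, which also commutes with $|H|$. By \eqref{ideal}, $N_\ii(\Pi Q\Pi-Q)\to0$ as $M\to\ii$. On the range of this projector $|H|$ is bounded. We may therefore compress again, by finite rank projectors which commute with $P^-$ and exhaust that range, and \eqref{ideal} again gives convergence for $N_\ii$. So it is enough to treat an operator $Q\in\cK$ of finite rank, with range in that of $\1_{(-\ii,M]}(H)$ for some $M>\eta$.

Choose $g\in C_c((0,\ii))$ with $0\le g\le1$ and $g=1$ on $[\eta,M]$. Our trial state is
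\begin{equation}\label{trial}
\boxed{Q_L=A_LQA_L^*,\qquad A_L=P_L^-P^-+g(H_L)P^+.}
\end{equation}
From $-P^-\le Q\le P^+$ we obtain
$$-P_L^-\le-P_L^-P^-P_L^-\le Q_L\le g(H_L)P^+g(H_L)\le P_L^+.$$
The range of $Q_L$ lies in a bounded spectral subspace of $H_L$, so $Q_L\in\cK_L$.

By Lemma \ref{lem:lin}(ii), $A_L\to A:=P^-+g(H)$ and $H_LA_L\to HA$ strongly. Since $AQA^*=Q$, \eqref{ideal} gives $Q_L\to Q$ and $H_LQ_L\to HQ$ in $\gS_1$. Hence
$$T_L(Q_L)=\tr(H_LQ_L)\to\tr(HQ)=T(Q),\qquad\rho_{Q_L}\to\rho_Q\ \text{ in }L^1(\R^3).$$
The densities $\rho_{Q_L}$ are bounded in $L^2$ by \eqref{apriori} and \eqref{rhoL2}, so they converge in $L^{6/5}$. We also have $\nu_L\to\nu$ and $r_L\to0$ in $L^{6/5}$. Lemma \ref{lem:coul}(ii) now shows that $F_L^\nu(Q_L)\to F^\nu(Q)$, as required.

\subsubsection*{\bf Step 3: \textit{Compactness and lower bound}}
Let $Q_L\in\cK_L$ be any sequence with $F^\nu_L(Q_L)\le C$. By \eqref{apriori}, along a subsequence, $Q_L\wto Q$ weakly in $\gS_2(L^2(\R^3))$. We claim that
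\begin{equation}\label{lsc}
Q\in\cK,\qquad\rho_{Q_L}\wto\rho_Q\ \text{ in }L^2(\R^3),\qquad F^\nu(Q)\le\liminf F^\nu_L(Q_L).
\end{equation}

Because $P_L^\pm\to P^\pm$ strongly, we have $-P^-\le Q\le P^+$, and $Q_L^{\pm\pm}\to Q^{\pm\pm}$ in the weak operator topology. Put $S_L=Q_L^{++}-Q_L^{--}$, $S=Q^{++}-Q^{--}$ and $g_M(t)=\min(|t|,M)^{1/2}$. By Lemma \ref{lem:lin}(ii), the nonnegative operators $g_M(H_L)S_Lg_M(H_L)$ converge weakly to $g_M(H)Sg_M(H)$. Fatou's lemma, applied in a fixed orthonormal basis, gives
$$\tr\big(g_M(H)Sg_M(H)\big)\le\liminf T_L(Q_L).$$
Letting $M\to\ii$, we find $T(Q)\le\liminf T_L(Q_L)$ by monotone convergence. In particular $Q\in\cK$.

The densities $\rho_{Q_L}$ are bounded in $L^2(\R^3)$ by \eqref{rhoL2}. To identify their weak limit, we pass to the limit in \eqref{blocks} for a fixed $V\in C_c^\ii(\R^3,\R)$.

For the last term, note that $P_L^-V\to P^-V$ strongly, and that
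$$\|P_L^-V\|_{\gS_2}^2=\int\rho_{P_L^-}V^2\to\int\rho_{P^-}V^2=\|P^-V\|^2_{\gS_2}.$$
Thus $P_L^-V\to P^-V$ in $\gS_2$, and $P_L^-VP_L^+\to P^-VP^+$ in $\gS_2$ by \eqref{ideal}. This can be paired with the weak convergence of $Q_L$.

For the two other terms, take $\chi\in C_c^\ii(\R^3,\R)$ equal to one on the support of $V$. Using the Laplacian of $\R^3$, write $\tr(Q_L^{\pm\pm}V)=\tr(B_LK)$ with
$$B_L=(1-\Delta)^{1/2}\chi Q_L^{\pm\pm}\chi(1-\Delta)^{1/2},\qquad K=(1-\Delta)^{-1/2}V(1-\Delta)^{-1/2}.$$
For large $L$, multiplication by $\chi$ is uniformly bounded from $H^1_\per(\Lambda_L)$ to $H^1(\R^3)$, so $\|B_L\|_{\gS_1}\le CT_L(Q_L)\le C$. Testing on functions of $H^1(\R^3)$, we see that $B_L$ converges weakly to the same expression built on $Q^{\pm\pm}$. Since $K$ is compact, $\tr(Q_L^{\pm\pm}V)\to\tr(Q^{\pm\pm}V)$.

We have shown that $\rho_{Q_L}\wto\rho_Q$. Hence $\rho_{Q_L}-\nu_L+r_L\wto\rho_Q-\nu$ in $L^2(\R^3)$, and Lemma \ref{lem:coul}(i) completes the proof of \eqref{lsc}.

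\subsubsection*{\bf Step 4: \textit{Conclusion}}
Take any $Q_L\in\cK_L$ with $F_L^\nu(Q_L)\le J_L^\nu+1/L$. By Steps 2 and 3, every subsequence has a further subsequence with a weak limit $\bar Q\in\cK$, along which
$$J^\nu\le F^\nu(\bar Q)\le\liminf J_L^\nu\le\limsup J_L^\nu\le J^\nu.$$
Therefore $J_L^\nu\to J^\nu$, which proves \eqref{limit}, and $\bar Q$ is a minimizer for \eqref{min}. On the convex set $\cK$, the maps $T$ and $Q\mapsto\rho_Q$ are affine, while $D[\cdot]$ is strictly convex. So all minimizers have the same density $\bar\rho$, and $\rho_{Q_L}\wto\bar\rho$ along the whole sequence.

By \eqref{exact}, this applies to $Q_L=\gamma^\nu_\scL-P_L^-$, and then
$$\gamma^\nu_\scL-\gamma^0_\scL=Q_L-Q_L^0.$$
For self-adjoint operators, the first bound in \eqref{apriori} controls the kernel in $H^1(\Lambda_L\times\Lambda_L)$. Thus the kernel of $Q_L$ is bounded in $H^1_{\rm loc}(\R^3\times\R^3)$. Along the subsequence, it converges to the kernel of $\bar Q$ weakly in that space, and strongly in $L^2_{\rm loc}$ by Rellich's theorem. Finally, \eqref{free}, \eqref{apriori} and \eqref{rhoL2} show that the kernel of $Q_L^0$ tends to zero in $H^1_{\rm loc}$, and that its density tends to zero in $L^2$. Theorem \ref{thm:main} is proved.\qed

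\subsection{End of the proof of Theorem \ref{thm:exist}: the self-consistent equation}\label{sec:scf}
Existence and the uniqueness of $\bar\rho$ were obtained in Step 4 above. Let $\bar Q$ be any minimizer, and put
$$\gamma=P^-+\bar Q,\qquad W=(\bar\rho-\nu)*|\cdot|^{-1},\qquad h=H+W=H_{\bar Q}-\eF.$$
Since $\bar\rho-\nu$ is in $L^2$ and has finite Coulomb energy, the Cauchy-Schwarz inequality gives $\widehat W\in L^1$. So $W$ is bounded and vanishes at infinity. By Weyl's theorem, $\ker h$ has finite dimension.

Let $u\in H^2(\R^3)$ be normalized, $\Pi=|u\rangle\langle u|$ and $0\le t\le1$. The operators
$$(1-t\Pi)\gamma(1-t\Pi)\qquad\text{and}\qquad1-(1-t\Pi)(1-\gamma)(1-t\Pi)$$
lie between $0$ and $1$. By \eqref{apriori} we have $\gamma u\in H^1(\R^3)$, so each of them differs from $\gamma$ by a finite rank operator $R$ with range in $H^1(\R^3)$. Hence $\bar Q+R\in\cK$ and
$$0\le F^\nu(\bar Q+R)-F^\nu(\bar Q)=\tr(hR)+\frac12D[\rho_R],$$
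the trace being understood in the sense of forms. To first order in $t$, this says that
$$\re\langle hu,\gamma u\rangle\le0,\qquad\re\langle hu,(1-\gamma)u\rangle\ge0\qquad\text{for all }u\in H^2(\R^3).$$
Let $u\in H^2(\R^3)$ be in the range of $\1_{(0,\ii)}(h)$. By the first inequality, the nonnegative function $s\mapsto\langle e^{-sh}u,\gamma e^{-sh}u\rangle$ is nondecreasing on $[0,\ii)$. It tends to zero at infinity, so it vanishes identically and $\gamma u=0$. In the same way, the second inequality applied to $e^{sh}u$ gives $(1-\gamma)u=0$ on the range of $\1_{(-\ii,0)}(h)$. This is \eqref{scf}, with $\delta$ the restriction of $\gamma$ to $\ker h$.\qed

\appendix
\section{Proof of Lemma \ref{lem:per}}\label{app}
By \textbf{(A1)}, $P^-\in\cP^Z_\per$. Let $Q=\gamma^0_\per-P^-$. The derivative of $t\mapsto\cE^0_\per(\gamma^0_\per-tQ)$ at $t=0^+$ is nonnegative, and $\int_{\Gamma^*}\tr(Q_\xi)\,d\xi=0$. Applying \eqref{pauli} in each Bloch fiber, we obtain
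$$0\ge\int_{\Gamma^*}\tr(H_\xi Q_\xi)\,d\xi=\int_{\Gamma^*}\tr\big(|H_\xi|(Q_\xi^{++}-Q_\xi^{--})\big)d\xi\ge\eta\int_{\Gamma^*}\tr(Q_\xi^2)\,d\xi.$$
Hence $Q=0$.\qed

\end{document}
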